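\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\A{\mathbf{A}}
\def\F{\mathbf{F}}
\def\CC{\mathbf{C}}
\def\D{\mathcal{D}}
\def\m{\mathfrak{m}}
\def\ch{\mathrm{ch}}
\def\ev{\mathrm{ev}}
\def\vol{\mathrm{vol}}
\def\afx{X_{\mathrm{aff}}}
\def\lar{\longrightarrow}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\par\noindent{\it Proof.}}{ QED.\par\medskip}

\begin{document}

\centerline{\LARGE Affine Rings of Hyper-elliptic Jacobians}
\bigskip
\centerline{\LARGE and of Their Strata.}
\vskip1.2cm
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
We prove, in every genus, the three conjectures of Nakayashiki and Smirnov on the cohomology groups of the Mumford system. The ring of observables is determined as a module over the integrals of motion and the commuting vector fields: we give its minimal free resolution and an explicit basis, valid on all level sets, singular or not. The resolution was known for genus at most three. The same results are proved for the even Mumford system and for the systems whose level sets are the lower strata of the Jacobian. In the limit of infinite genus we obtain the conjecture of Babelon, Bernard and Smirnov on KdV fields, together with a basis of these fields.

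\section{Introduction.}

The observables of an algebraic integrable system can be multiplied by the integrals of motion and differentiated along the commuting flows. It is natural to ask how many observables are needed to produce all the others in this way, and what relations hold among the results. For the elliptic curve the answer is classical: the functions $1,\wp,\wp',\wp'',\dots$ form a basis of the affine ring.

Nakayashiki and Smirnov \cite{NS} studied this question for the Mumford system \cite{mum}, whose generic level set is a hyper-elliptic Jacobian of genus $g$ with the theta divisor removed. They showed that the ring of observables $\A$ is generated by the top cohomology group of a complex $\CC^*_0$ attached to the singular curve $y^2=z^{2g+1}$. The cohomology itself was the subject of three conjectures: it is finite-dimensional (Conjecture 1); the cohomology of the whole family is free over the ring of integrals and commutes with specialization (Conjecture 2); it is given by the fundamental representations of $\mathrm{Sp}(2g)$ with a prescribed grading (Conjecture 3). Assuming these, they constructed a free resolution of the ring of the most singular level set (Theorem F).

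The part of Conjecture 3 which concerns non-singular curves was proved by Nakayashiki \cite{N1}. Inoue and Yamazaki \cite{IY} found the corresponding Betti numbers for the even Mumford system and for the lower strata. The resolution was established for $g=2$ by Cho and Nakayashiki \cite{CN} and for $g=3$ by Nakayashiki \cite{N2}, through a local study of poles along the theta divisor. For $g\ge4$ we know of no earlier proof even of Conjecture 1. The analogous generation statement for the KdV hierarchy is a conjecture of Babelon, Bernard and Smirnov \cite{BBS}, see \cite{N3}.

In this paper we treat a family of systems which depends on two integers $n\ge1$ and $N\ge 2n+1$. The generic level set is an open part of the $n$-th symmetric product of a curve $y^2=f(z)$ with $\deg f=N$. The Mumford system is the case $N=2n+1$, the even Mumford system is the case $N=2n+2$, and larger $N$ give the lower strata. For all $(n,N)$ we show that $\A$ has exactly
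$$\binom{N-1}{n}-\binom{N-1}{n-2}$$
minimal generators, and we find its minimal free resolution (Theorem 1), the cohomology on every level set (Theorem 2) and a linear basis (Theorem 3). The case $N=2n+1$ contains Conjectures 1--3 of \cite{NS} and makes their Theorem F unconditional. In this case the basis consists of derivatives of minors of the matrix $(\wp_{ij})$. Letting $g\to\infty$ we prove the conjecture of \cite{BBS} (Theorem 4). We do not discuss the further suggestion of \cite{NS} that the top cohomology characterizes hyper-elliptic Jacobians among Abelian varieties.

The candidate for the resolution and the comparison of characters are taken from \cite{NS}. There the characters were used to deduce the injectivity of an evaluation map from its conjectured surjectivity. We argue in the opposite direction. Injectivity can be tested on the non-singular level sets, and we show that on them it follows from the knowledge of the de Rham cohomology. No analysis of singular curves, or of the singularities of the theta divisor, is then required.

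Sections 2 and 3 describe the curves and the matrix model. In section 4 we construct the closed forms which represent the cohomology. The main theorem is proved in section 5. The cohomology groups, the basis and the KdV fields are treated in sections 6, 7 and 8. A topological and a combinatorial proof are placed in the two appendices.

\section{Hyper-elliptic curves and their symmetric products.}

Fix $n\ge1$ and $N\ge2n+1$. Define $g$ by $N=2g+1$ or $N=2g+2$, so that $n\le g$. Let
$$f(z)=z^N+f_1z^{N-1}+\cdots+f_N,\qquad f_0=1 .$$
If $f$ has simple zeros, $y^2=f(z)$ is a non-singular affine curve $\afx$ of genus $g$. The forms $z^kdz/2y$, $0\le k\le N-2$, give a basis of $H^1(\afx)$. All cohomology groups have complex coefficients.

Let $Y_m$ be the $m$-th symmetric product of $\afx$. It is non-singular and represents the families of effective divisors of degree $m$. A regular one-form $\mu$ on the curve gives a regular closed form $\tilde\mu=\sum_i\mu(p_i)$ on $Y_m$. By the K\"unneth formula (cf.\ \cite{Mac}), the products of such forms give isomorphisms
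\begin{equation}
H^k(Y_m)\simeq\wedge^kH^1(\afx)\quad(k\le m),\qquad H^k(Y_m)=0\quad(k>m).
\label{mac}
\end{equation}

For $t\in\C$ let $z^*(t)$ be the divisor of zeros of $z-t$. It has degree two. Denote by $U\subset Y_n$ the open set of divisors which contain no $z^*(t)$. These are exactly the divisors which $z$ embeds, as schemes, into the line.

For $n=g$ the Abel map identifies $U$ with the Jacobian minus the theta divisor if $N$ is odd, and minus two translates of it if $N$ is even. For $n<g$ it identifies $U$ with the $n$-dimensional stratum of the Jacobian minus one or two copies of the $(n-1)$-dimensional stratum \cite{mum,FV,IY}.

\section{Affine model and vector fields.}

Consider the polynomials
\begin{align*}
a(z)&=a_{\frac N2-n+1}z^{n-1}+\cdots+a_{\frac N2},\\
b(z)&=z^n+b_1z^{n-1}+\cdots+b_n,\\
c(z)&=z^{N-n}+c_1z^{N-n-1}+\cdots+c_{N-n}.
\end{align*}
Let $\A$ be the polynomial ring in their $N+n$ coefficients, and let $\F=\C[f_1,\dots,f_N]$. The equation
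$$a(z)^2+b(z)c(z)=f(z)$$
makes $\A$ an $\F$-algebra. Both rings are graded, the degree of a generator being its index. The character of a graded space is $\ch(E)=\sum_pq^p\dim E^{(p)}$. With $[k]=1-q^k$ and $[k]!=[1]\cdots[k]$ we have
\begin{equation}
\ch(\A)=\frac1{[n]!\,[N-n]!\,\prod_{j=0}^{n-1}[\frac N2-j]},\qquad
\ch(\F)=\frac1{[N]!}.
\label{chA}
\end{equation}

For $f^0\in\C^N$ the subscript $f^0$ denotes the specialization $f_i=f_i^0$. In particular $\A_0$ corresponds to $y^2=z^N$. We call $f^0$ {\it regular} if the polynomial $f^0(z)$ has simple zeros. For regular $f^0$ we have, as in \cite{mum},
$$\mathrm{Spec}\,\A_{f^0}\simeq U .$$
Indeed, a family of divisors of degree $n$ which is embedded by $z$ is given by unique equations $b(z)=0$, $y=a(z)$, subject only to the condition that $b$ divides $f^0-a^2$. The quotient $c$ is automatically monic. In particular the $f_i$ are algebraically independent in $\A$.

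Divide $c$ by $b$, writing $c=sb+r$ with $\deg_z r<n$. Define derivations $D_1,\dots,D_n$ of $\A$ through $D(x)=\sum_{j=1}^nx^{j-1}D_j$ and
\begin{align}
D(x)b(z)&=2\,\frac{a(x)b(z)-b(x)a(z)}{x-z},\nonumber\\
D(x)a(z)&=\frac{b(x)r(z)-r(x)b(z)}{x-z},\label{flows}\\
D(x)c(z)&=2\,\frac{r(x)a(z)-a(x)r(z)}{x-z}-s(z)\,D(x)b(z).\nonumber
\end{align}
The right hand sides are polynomials of the required degrees in $x$ and $z$. They combine into the Lax equation
$$
D(x)m(z)=\Big[\frac{m(x)-(s(x)-s(z))\,b(x)\,\sigma^-}{x-z},\ m(z)\Big],
$$
where $m=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ and $\sigma^-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Hence $D_j\F=0$. For $N=2n+1$ our $D_j$ is the field $D_{g+1-j}$ of \cite{NS}. For systems of this kind on general symmetric products see \cite{V,AF}. It will be essential that
$$\deg D_j=\tfrac N2-j>0 .$$

Let $L$ be the field obtained from the fraction field of $\A$ by adjoining the zeros $z_1,\dots,z_n$ of $b$. Put $y_i=a(z_i)$, so that $y_i^2=f(z_i)$. The field $L$ is generated by the $f_k,z_i,y_i$ and has transcendence degree $N+n$. Thus the forms
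$$\theta_i=\frac{dz_i}{2y_i}$$
are a basis of the differentials of $L$ over $\F$. From (\ref{flows}) we get
$$D(x)z_i=2y_i\prod_{l\ne i}\frac{x-z_l}{z_i-z_l}.$$
For $p\in\A[z]$ set $\langle p\rangle=\sum_ip(z_i)\theta_i$. By Lagrange interpolation,
\begin{equation}
\langle p\rangle\big(D(x)\big)=\text{the remainder of $p(x)$ modulo $b(x)$}.
\label{rem}
\end{equation}
If $p\in\F[z]$ the form $\langle p\rangle$ is closed. By (\ref{rem}) the closed forms
$$d\tau_j=\langle z^{j-1}\rangle,\qquad 1\le j\le n,$$
are dual to the $D_j$. Therefore the $D_j$ commute, and $\A$ is a module over $\F\otimes\D$, where $\D=\C[D_1,\dots,D_n]$ is the polynomial ring. We write $\m=(D_1,\dots,D_n)\subset\D$.

Let $\CC^k$ be the space of $k$-forms in the $d\tau_j$ with coefficients in $\A$. With $d=\sum_jd\tau_j\wedge D_j$ and $\deg d\tau_j=-\deg D_j$ we obtain a graded complex $\CC^*$. It is a subcomplex of the de Rham complex of $L$ over $\F$, and by (\ref{rem}) it contains all $\langle p\rangle$. Its last term is the $\F\otimes\D$-module
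$$\CC^n=\A\,\vol,\qquad \vol=d\tau_1\wedge\cdots\wedge d\tau_n .$$

For regular $f^0$ the same calculation is valid on a dense open subset of $U$. Both the $D_j$ and the $d\tau_j$ are regular on $U$, so they are dual frames everywhere. Thus $\CC^*_{f^0}$ is the algebraic de Rham complex of the affine variety $U$, and $H^k(\CC^*_{f^0})=H^k(U)$.

\section{Closed forms.}

Let $V$ be the $(N-1)$-dimensional space with basis $v_1,\dots,v_{N-1-g}$, $\xi_1,\dots,\xi_g$, graded by $\deg v_j=j-\frac N2$ and $\deg\xi_j=\frac N2-j$. Following \cite{NS} put
$$
\omega=\sum_{j=1}^gv_j\wedge\xi_j,\qquad
W^k=\wedge^kV\big/\big(\omega\wedge\wedge^{k-2}V\big)\quad(0\le k\le n),
$$
and $W^k=0$ for $k>n$. Then $W^*$ is a quotient algebra of $\wedge^*V$.

We shall use the linear Lefschetz theorem: on a symplectic space of dimension $2h$, the multiplication $\wedge^k\to\wedge^{k+2}$ by the symplectic bivector is injective for $k\le h-1$ and surjective for $k\ge h-1$. For both parities of $N$ it implies that
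\begin{equation}
\omega\wedge:\ \wedge^kV\lar\wedge^{k+2}V\quad\text{is injective for } k\le g-1 .
\label{lef}
\end{equation}
The degrees of the basis vectors of $V$ are $i-\frac N2$, $1\le i\le N-1$. Hence
\begin{equation}
\ch(W^k)=R_k-R_{k-2},\qquad R_k=q^{\frac12k(k+1-N)}\qb{N-1}{k}\qquad(k\le n),
\label{chW}
\end{equation}
where the bracket is the $q$-binomial coefficient and $R_k=0$ for $k<0$.

We want to realize $W^*$ by differential forms, not only by cohomology classes. For $1\le j\le g$ define $\eta_j\in\F[z]$ and $\kappa_j\in\A$ by
\begin{align}
\eta_j(z)&=\sum_{l=j}^{N-1-j}(l-j+1)f_{N-1-j-l}\,z^l=(N-2j)z^{N-1-j}+\cdots,\label{eta}\\
\sum_j\kappa_jx^{j-1}&=\sum_{i=1}^n\frac{a(x)-a(z_i)}{x-z_i}-\frac{da(x)}{dx}.\label{kappa}
\end{align}
Note that $\kappa_j=0$ for $j\ge n$. The formulae
$$\varphi(v_j)=\langle z^{j-1}\rangle,\qquad\varphi(\xi_j)=\langle\eta_j\rangle-d\kappa_j$$
define a degree preserving map from $V$ to the closed forms in $\CC^1$. The correction $d\kappa_j$ is modelled on the classical expression of the hyper-elliptic $\zeta$-functions through integrals of the second kind \cite{BEL}.

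\begin{prop}
The form $\sum_{j=1}^g\varphi(v_j)\wedge\varphi(\xi_j)$ is equal to zero.
\end{prop}
\begin{pf}
Put $\kappa=\sum_j\kappa_j\langle z^{j-1}\rangle$. Evaluating (\ref{kappa}) at $x=z_i$ we find
$$\kappa=\sum_{i<l}\frac{y_i-y_l}{z_i-z_l}(\theta_i+\theta_l),$$
which is, up to a factor, the form used in Appendix B of \cite{NS}. Since $dz_i=2y_i\theta_i$ and $dy_i=f'(z_i)\theta_i$,
$$
d\kappa=\sum_{i<l}G(z_i,z_l)\,\theta_i\wedge\theta_l,\qquad
G(x,z)=\frac{f'(x)+f'(z)}{x-z}-2\,\frac{f(x)-f(z)}{(x-z)^2}.
$$
A monomial $z^m$ of $f$ contributes $\sum_{k+l=m-2}(k-l)x^kz^l$ to $G$. Therefore
$$G(x,z)=\sum_{j=1}^g\big(\eta_j(x)z^{j-1}-x^{j-1}\eta_j(z)\big),$$
and $d\kappa=\sum_j\langle\eta_j\rangle\wedge\langle z^{j-1}\rangle$. On the other hand $d\kappa=\sum_jd\kappa_j\wedge\langle z^{j-1}\rangle$ by the definition of $\kappa$. Subtracting the two expressions gives the claim.
\end{pf}

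Thus $\varphi$ extends to a homomorphism of graded $\F$-algebras
$$\varphi:\ \F\otimes W^*\lar\CC^* .$$
Its image consists of closed forms, and $\varphi(v_j)=d\tau_j$ for $j\le n$.

\begin{prop}
For regular $f^0$ the map $\varphi$ induces isomorphisms $W^k\simeq H^k(\CC^*_{f^0})$ for all $k$.
\end{prop}

For $N=2n+1$ this is the theorem of \cite{N1}, and the dimensions in the other cases were computed in \cite{IY}. Both papers use intersection cohomology. We need the statement about the map $\varphi$, and a short direct proof of it is given in Appendix A.

\section{Structure of the affine ring.}

Consider the complex of free graded $\D$-modules
\begin{equation}
0\lar\D\otimes W^0\stackrel{\delta}{\lar}\D\otimes W^1\stackrel{\delta}{\lar}\cdots\stackrel{\delta}{\lar}\D\otimes W^n,
\qquad\delta=\sum_{j=1}^nD_j\otimes v_j\wedge .
\label{P}
\end{equation}
Let $M$ be the cokernel of the last map. For $N=2n+1$ the next proposition and its proof are in \cite{NS}.

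\begin{prop}
The complex (\ref{P}) is a free resolution of $M$, and
$$\ch(\F\otimes M)=\ch(\CC^n).$$
\end{prop}
\begin{pf}
The complex $(\D\otimes\wedge^*V,\delta)$ is the tensor product of the Koszul complex of $D_1,\dots,D_n$ with the exterior algebra on the remaining basis vectors. So it is exact at $\D\otimes\wedge^kV$ for $k<n$. Let $x\in\D\otimes\wedge^kV$, $k<n$, satisfy $\delta x=\omega\wedge y$. Then $\omega\wedge\delta y=0$, and $\delta y=0$ by (\ref{lef}). Hence $y=\delta y_1$. The element $x-\omega\wedge y_1$ is then closed, and so exact. This proves the first claim.

By (\ref{chW}) it follows that $\ch(M)=\ch(\D)(R_n-R_{n-1})$. Put $\epsilon=\deg\vol=\frac12n(n+1-N)$. Then
$$
R_n-R_{n-1}=q^\epsilon\qb Nn\frac{[N-n]-q^{\frac N2-n}[n]}{[N]}
=q^\epsilon\qb Nn\frac{[\frac N2-n]}{[\frac N2]} .
$$
Multiply by $\ch(\F)$ and by $\ch(\D)=\prod_{j=1}^n[\frac N2-j]^{-1}$. By (\ref{chA}) the result is $q^\epsilon\ch(\A)$.
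\end{pf}

For $w\in W^{n-1}$ we have $\sum_jD_j\varphi(v_j\wedge w)=d\varphi(w)=0$. So the rule $P\otimes w\mapsto P\varphi(w)$ defines a degree preserving map of $\F\otimes\D$-modules
$$\ev:\ \F\otimes M\lar\CC^n .$$
The following is the main step of the paper.

\begin{prop}
For regular $f^0$ the map $\ev_{f^0}:M\to\CC^n_{f^0}$ is injective.
\end{prop}
\begin{pf}
Let $E$ be a finite-dimensional $\D$-module annihilated by a power of $\m$. Consider the two complexes
$$
\Big(E\otimes_\C W^*,\ -\sum_{j=1}^nD_j\otimes v_j\wedge\Big),\qquad
\Big(E\otimes_\C\CC^*_{f^0},\ 1\otimes d-\sum_{j=1}^nD_j\otimes d\tau_j\wedge\Big).
$$
The forms $\varphi(w)$ are closed and $\varphi(v_j\wedge w)=d\tau_j\wedge\varphi(w)$. Hence $1\otimes\varphi$ is a map from the first complex to the second, natural in $E$. For $E=\D/\m$ it is a quasi-isomorphism by Proposition 2. Both complexes are exact functors of $E$, and all composition factors of $E$ are $\D/\m$. By the five lemma $1\otimes\varphi$ is a quasi-isomorphism for every $E$.

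The $n$-th cohomology groups of the two complexes are $E\otimes_\D M$ and $E\otimes_\D\CC^n_{f^0}$, and the induced map is $1\otimes\ev_{f^0}$. Taking $E=\D/\m^k$ we see that $\ev_{f^0}$ induces isomorphisms
$$M/\m^kM\simeq\CC^n_{f^0}/\m^k\CC^n_{f^0},\qquad k=1,2,\dots$$
So its kernel lies in $\bigcap_k\m^kM$. This intersection is zero, because the grading of $M$ is bounded below and all $D_j$ have positive degree.
\end{pf}

The passage from cohomology to nilpotent quotients used here is the analogue, for modules, of Stallings' theorem on the lower central series \cite{St}.

\begin{thm}
For all $n\ge1$ and $N\ge2n+1$ the map $\ev$ is an isomorphism of graded $\F\otimes\D$-modules,
$$\F\otimes M\simeq\A\,\vol .$$
Thus the tensor product of (\ref{P}) with $\F$ is the minimal free resolution of $\A\,\vol$. For every $f^0\in\C^N$, regular or not, the sequence
$$
0\lar\D\otimes W^0\stackrel{\delta}{\lar}\cdots\stackrel{\delta}{\lar}\D\otimes W^n\stackrel{\ev}{\lar}\A_{f^0}\,\vol\lar0
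$$
is exact.
\end{thm}
\begin{pf}
Let $\sum_\alpha h_\alpha\otimes x_\alpha$ be in the kernel of $\ev$, with $h_\alpha\in\F$ and linearly independent $x_\alpha\in M$. By Proposition 4 we have $h_\alpha(f^0)=0$ for every regular $f^0$. Such points are dense, so $h_\alpha=0$ and $\ev$ is injective. By Proposition 3 its source and target have the same finite dimension in each degree. Hence it is bijective.

The resolution is minimal because the entries of $\delta$ belong to $\m$. An isomorphism of $\F$-modules remains an isomorphism after specialization, and this gives the last claim.
\end{pf}

In particular $\A$ is free over $\F$, and the $\D$-module $\A_{f^0}$ does not depend on the curve.

\section{Cohomology groups.}

\begin{thm}
For every $\F$-module $B$ the map $\varphi$ induces isomorphisms
$$B\otimes_\C W^k\simeq H^k(B\otimes_\F\CC^*).$$
In particular there are isomorphisms of algebras
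$$H^*(\CC^*)\simeq\F\otimes W^*,\qquad H^*(\CC^*_{f^0})\simeq W^*\quad\text{for all } f^0\in\C^N,$$
and $\ch\,H^k(\CC^*_0)=R_k-R_{k-2}$ for $0\le k\le n$.
\end{thm}
\begin{pf}
The complex $\CC^*$ is the Koszul complex of the $\D$-module $\CC^n$. So, as graded spaces,
$$H^k(\CC^*)\simeq\mathrm{Tor}^\D_{n-k}(\D/\m,\CC^n)\simeq\F\otimes W^k,$$
where the second isomorphism comes from the resolution of Theorem 1.

The map $\F\otimes W^k\to H^k(\CC^*)$ induced by $\varphi$ is injective, since by Proposition 2 an element of its kernel vanishes at every regular $f^0$. The characters of the two sides are equal, so this map is bijective. Give $\F\otimes W^*$ the zero differential. The cone of $\varphi$ is then a bounded exact complex of free $\F$-modules. Such a complex is contractible, and it stays exact after tensoring with $B$.
\end{pf}

For $N=2g+1$, $n=g$ this proves Conjectures 1, 2 and 3 of \cite{NS}. It also gives a second set of generators, which depend on $b(z)$ only.

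\begin{cor}
The $\F\otimes\D$-module $\A$ is generated by the Schur polynomials in $z_1,\dots,z_n$ whose diagrams have at most $N-1-n$ columns.
\end{cor}
\begin{pf}
Modulo exact forms, an element of $\varphi(W^n)$ is an $\F$-linear combination of the forms
$$
\langle z^{k_1}\rangle\wedge\cdots\wedge\langle z^{k_n}\rangle=\frac{\det(z_i^{k_j})}{\det(z_i^{j-1})}\,\vol,
\qquad0\le k_1<\cdots<k_n\le N-2 .
$$
So these forms span $H^n(\CC^*)=\CC^n/\m\CC^n$ over $\F$. Induction on the degree completes the proof.
\end{pf}

\section{Linear basis and $\wp$-functions.}

Let $T$ be a subset of the basis of $V$, and $e_T$ the exterior product of its elements in some fixed order. Call $T$ {\it admissible} if, for each $1\le i\le g$, it contains at most $g-i+1$ of the vectors $v_i,\xi_i,\dots,v_g,\xi_g$. Let $\nu(T)$ be the least $j\le n$ with $v_j\notin T$, and put $\nu(T)=n+1$ if there is none. For $|T|=n$ define $h_T\in\A$ by $\varphi(e_T)=h_T\,\vol$.

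\begin{thm}
The elements
$$\Big(\prod_{j=\nu(T)}^nD_j^{\alpha_j}\Big)h_T,\qquad T\text{ admissible},\quad|T|=n,\quad\alpha_j\ge0,$$
form a basis of $\A$ over $\F$, and a basis of $\A_{f^0}$ over $\C$ for every $f^0$.
\end{thm}

By Theorem 1 this is a statement about $M$. It is proved in Appendix B.

In the rest of this section and in the next one let $N=2g+1$, $n=g$. Write
$$\varphi(\xi_i)=\sum_{j=1}^gp_{ij}\,d\tau_j,\qquad p_{ij}\in\A .$$
Proposition 1, the closedness of $\varphi(\xi_i)$, and the formula $\varphi(\xi_g)=\langle z^g\rangle$ give respectively
\begin{equation}
p_{ij}=p_{ji},\qquad D_kp_{ij}=D_jp_{ik},\qquad p_{gj}=-b_{g+1-j}.
\label{p}
\end{equation}
A set $T$ of size $g$ has the form $\{\xi_i\}_{i\in I}\cup\{v_j\}_{j\notin J}$, where $I=\{i_1<\cdots<i_k\}$ and $J=\{j_1<\cdots<j_k\}$. Then $h_T=\pm\det(p_{ij})_{i\in I,j\in J}$. The set $T$ is admissible exactly when $i_l\le j_l$ for all $l$. We write this condition as $I\le J$.

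\begin{cor}
The function $1$ and the functions
$$
D_{j_1}^{\alpha_{j_1}}D_{j_1+1}^{\alpha_{j_1+1}}\cdots D_g^{\alpha_g}\,\det(p_{ij})_{i\in I,j\in J},
\qquad I\le J,\quad|I|=|J|\ge1,\quad\alpha_j\ge0,
$$
form a basis of $\A_{f^0}$ for every $f^0$. The same is true after any renumbering of the indices $1,\dots,g$.
\end{cor}

The last claim holds because a simultaneous permutation of the $D_j,v_j,\xi_j$ preserves $\omega$ and $\delta$, and so acts on $M$.

For regular $f^0$ let $\wp_{ij}=-D_iD_j\log\sigma$ be Klein's functions. The solution of the Jacobi inversion problem \cite{BEL} reads $b(z)=z^g-\sum_j\wp_{gj}z^{j-1}$. By (\ref{p}) we get $p_{gj}=\wp_{gj}$, and then $D_g(p_{ij}-\wp_{ij})=0$. The field $D_g$ is not tangent to the irreducible theta divisor, so it raises the order of any pole along it. Hence $p_{ij}-\wp_{ij}$ is a constant. The minors of the two matrices therefore differ by terms of lower degree. It follows that Corollary 2 holds with $\wp_{ij}$ in place of $p_{ij}$, and that $1$ and the minors of $(\wp_{ij})$ generate the associated graded ring of $\A_{f^0}$ over $\D$. This last statement is Conjecture 1 of \cite{N2}, proved there for $g=3$.

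\section{KdV fields.}

Let $K=\C[u,u',u'',\dots]$, with $\deg u^{(k)}=1+\frac k2$. The equation
\begin{equation}
\tfrac14S'^2-\tfrac12SS''+(z+u)S^2=z,\qquad S=1+\sum_{j\ge1}S_jz^{-j},
\label{GD}
\end{equation}
determines recursively the Gelfand--Dickey densities $S_j\in K$, starting from $S_1=-u/2$. The KdV flows are the commuting derivations $\partial_1,\partial_2,\dots$ of $K$ such that $\partial_1$ is the prime and $\partial_jS_1=S_j'$. As is well known, there are unique $\zeta_{ij}\in K$ of degree $i+j-1$ with $\zeta_{ij}'=\partial_iS_j$. They express the second logarithmic derivatives of the tau function. Our $S_j$, $\partial_j$ correspond to $S_{2j}$, $\partial_{2j-1}$ of \cite{BBS,N3}.

\begin{thm}
(1) The subring $\C[S_1,S_2,\dots]$ generates $K$ as a module over $\C[\partial_1,\partial_2,\dots]$.

(2) A basis of $K$ is formed by $1$ and the elements
$$\Big(\prod_{j\ge\min J}\partial_j^{\alpha_j}\Big)\det(\zeta_{ij})_{i\in I,j\in J},$$
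where $I\le J$ are non-empty finite sets of positive integers of the same size, and almost all of the $\alpha_j\ge0$ vanish.
\end{thm}
\begin{pf}
On the ring $\A_0$ of genus $g$ let the prime denote $D_g$. Define a homomorphism of graded differential rings $\pi:K\to\A_0$ by $u\mapsto-2b_1$. In $\A_0$ we have $c_1=-b_1$, so $s(z)=z-2b_1$. The equations (\ref{flows}) give $b'=-2a$ and $a'=r$, that is,
$$a=-\tfrac12b',\qquad c=(z+\pi(u))b-\tfrac12b'' .$$
The relation $a^2+bc=z^{2g+1}$ now says that $z^{-g}b(z)$ solves (\ref{GD}). Hence $\pi(S_j)=b_j$, where $b_j=0$ for $j>g$. In particular $\pi$ is surjective. Since
$$
\ch(\A_0)=\frac{\ch(\A)}{\ch(\F)}=\frac{\prod_{k=g+2}^{2g+1}[k]}{\prod_{k=2}^{2g+1}[\frac k2]},
\qquad\ch(K)=\frac1{\prod_{k\ge2}[\frac k2]},
$$
the map $\pi$ is bijective in degrees at most $g+\frac12$.

By (\ref{flows}), $D(x)b_1=-2a(x)=b'(x)$. Therefore $\pi\partial_j=D_{g+1-j}\pi$ for $j\le g$, and $\pi\partial_j=0$ for $j>g$. By (\ref{p}) the element $\pi(\zeta_{ij})+p_{g+1-i,g+1-j}$, which has degree $i+j-1$, is annihilated by $D_g$. The prime is injective on the elements of $K$ of positive degree. It follows that
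$$\pi(\zeta_{ij})=-p_{g+1-i,g+1-j}\qquad\text{if } i+j-1\le g .$$

Now fix a degree and take $g$ larger than it. In this degree (1) follows from Corollary 1, and (2) follows from Corollary 2 with the indices taken in reverse order.
\end{pf}

Part (1) is the conjecture of Babelon, Bernard and Smirnov, in the form of Conjecture 1 of \cite{N3}. The two free resolutions of $K$ in \cite{N3} (Corollary 1 and Theorem 2 there) were conditional on it and are now established. In particular the classical null vectors of \cite{BBS} give all the relations.

\section*{Appendix A. Proof of Proposition 2.}

By (\ref{eta}) the polynomials $z^{j-1}$, $1\le j\le N-1-g$, and $\eta_1,\dots,\eta_g$ form a basis of the polynomials of degree at most $N-2$. Multiplying them by $dz/2y$ we identify $V$ with $H^1(\afx)$. By (\ref{mac}) we then have $H^k(Y_n)=\wedge^kV$ for $k\le n$. The terms $d\kappa_j$ are exact on $U$, so the map induced by $\varphi$ is the restriction
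$$\rho_k:H^k(Y_n)\lar H^k(U).$$
We have to show that $\rho_k$ is surjective, with kernel $\omega\wedge\wedge^{k-2}V$ for $k\le n$. For $n=1$ this is clear because $U=Y_1$. Let $n\ge2$.

We use an alternating resolution, a standard device (see \cite{GM,Ba}). For $0\le2m\le n$ consider the finite map
$$
\pi_m:\C^m\times Y_{n-2m}\lar Y_n,\qquad(t_1,\dots,t_m,\Delta)\mapsto\Delta+\sum_iz^*(t_i).
$$
Let ${\cal G}_m$ be the part of the sheaf $\pi_{m*}\C$ which is alternating in $t_1,\dots,t_m$. There are face maps over $Y_n$ which omit one $t_i$ and add $z^*(t_i)$ to $\Delta$. The alternating sums of the pull-backs give a complex
\begin{equation}
0\lar\iota_!\C_U\lar{\cal G}_0\lar{\cal G}_1\lar{\cal G}_2\lar\cdots,
\label{res}
\end{equation}
where $\iota$ is the inclusion of $U$.

For $\Delta\in Y_n$ let $Z=\{t\mid z^*(t)\le\Delta\}$. Different fibres of $z$ are disjoint, so the stalk of ${\cal G}_m$ at $\Delta$ is the space of alternating functions on $Z^m$. If $Z\ne\emptyset$, the stalk of ${\cal G}_*$ is the augmented cochain complex of a simplex, which is exact. If $Z=\emptyset$, that is, if $\Delta\in U$, it is $\C$ in degree zero. Thus (\ref{res}) is exact.

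The cohomology $H_c^*(Y_n,{\cal G}_m)$ is the alternating part of $H_c^*(\C^m)\otimes H_c^*(Y_{n-2m})$. Permutations preserve the orientation of $\C^m$, so it vanishes for $m\ge2$. We obtain a long exact sequence
$$\cdots\lar H^i_c(U)\lar H_c^i(Y_n)\lar H_c^i(\C\times Y_{n-2})\lar\cdots .$$
All three varieties are non-singular. Poincar\'e duality turns the sequence into
$$
H^{k-2}(Y_{n-2})\stackrel{\gamma_k}{\lar}H^k(Y_n)\stackrel{\rho_k}{\lar}H^k(U)\lar
H^{k-1}(Y_{n-2})\stackrel{\gamma_{k+1}}{\lar}H^{k+1}(Y_n).
$$

Let $2\le k\le n$. By Proposition 1 the space $\mathrm{Im}\,\gamma_k=\mathrm{Ker}\,\rho_k$ contains $\omega\wedge\wedge^{k-2}V$. By (\ref{lef}) the latter has dimension $\binom{N-1}{k-2}$, which by (\ref{mac}) is the dimension of the source of $\gamma_k$. So $\gamma_k$ is injective and $\mathrm{Ker}\,\rho_k=\omega\wedge\wedge^{k-2}V$. For all other $k$ the source of $\gamma_k$ is zero. Hence every $\gamma_k$ is injective and every $\rho_k$ is surjective. QED.

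\section*{Appendix B. Proof of Theorem 3.}

Admissibility is King's condition on the columns of symplectic tableaux \cite{Ki}. The following lemma is known in that setting, and we include a proof which covers both parities of $N$.

\medskip\noindent
{\bf Lemma B.} {\it For $k\le n$ the $e_T$ with $T$ admissible and $|T|=k$ form a basis of $W^k$.}
\medskip

\begin{pf}
Attach to $T$ the vector $(t_1,\dots,t_g)$, where $t_l=|T\cap\{v_l,\xi_l\}|$. Suppose that the condition for $T$ fails at $i$. Write $e_T=\pm e'\wedge e''$ and $\omega=\omega'+\omega''$, where the double prime marks the part involving $v_i,\xi_i,\dots,v_g,\xi_g$. By the Lefschetz theorem $e''=\omega''\wedge x$, with $x$ in the exterior algebra of the same vectors. So $e_T=\mp e'\wedge\omega'\wedge x$ in $W^k$. Every monomial on the right has a lexicographically larger vector $(t_l)$. Repeating this step we see that the admissible monomials span $W^k$.

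To count them, list the basis as $v_g,\xi_g,\dots,v_1,\xi_1$, followed by $v_{g+1}$ if $N$ is even. Encode $T$ by the path from height $0$ which steps up at the elements of $T$ and down at the others. The path ends at height $2k-N+1\le0$, and $T$ is admissible exactly when the path never reaches height $2$. By the reflection principle the number of such paths is $\binom{N-1}k-\binom{N-1}{k-2}=\dim W^k$.
\end{pf}

Thus $\D\otimes W^k$ has the basis $P\otimes e_T$, where $P$ is a monomial and $T$ is admissible of size $k$. Call such an element {\it reduced} if $P$ contains only $D_j$ with $j\ge\nu(T)$. We must show that the reduced elements with $k=n$ form a basis of $M$.

Suppose that $P\otimes e_T$ is not reduced, and let $j$ be the least index occurring in $P$. Then $v_1,\dots,v_j\in T$. Put $Q=P/D_j$ and $T'=T-\{v_j\}$. We have
$$\delta(Q\otimes e_{T'})=\pm P\otimes e_T+\sum_{l=j+1}^nD_lQ\otimes v_l\wedge e_{T'} .$$
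The monomials $D_lQ$ have as many factors as $P$, and their exponent vectors are lexicographically smaller. Expanding $v_l\wedge e_{T'}$ by Lemma B and using induction, we conclude that the reduced elements span $M$.

In this construction $\nu(T')=j$, so $Q\otimes e_{T'}$ is reduced. It has the same degree as $P\otimes e_T$. Conversely, let $Q\otimes e_{T'}$ be reduced with $|T'|=k-1<n$. Put $j=\nu(T')\le n$ and $T=T'\cup\{v_j\}$. For $i\le j$ the set $T$ contains $v_1,\dots,v_{i-1}$, so it contains at most $k-i+1\le g-i+1$ of the vectors $v_i,\xi_i,\dots,v_g,\xi_g$. For $i>j$ the condition on $T$ is the same as on $T'$. Hence $T$ is admissible, and $D_jQ\otimes e_T$ is a non-reduced element whose least index is $j$.

We have obtained a degree preserving bijection between the non-reduced elements for $k$ and the reduced elements for $k-1$. If $\chi_k$ is the character of the span of the reduced elements in $\D\otimes W^k$, and $\chi_{-1}=0$, then $\ch(\D\otimes W^k)=\chi_k+\chi_{k-1}$. By Proposition 3,
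$$\ch(M)=\sum_{k=0}^n(-1)^{n-k}(\chi_k+\chi_{k-1})=\chi_n .$$
So the reduced elements, which span $M$, are linearly independent in it. QED.

\end{document}
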